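\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}[theorem]{Question}

\newcommand{\then}{\underline{Then}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pol}[1]{\binom{#1}{\omega}\rightarrow\binom{#1}{\omega}^{1,1}_2}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Strong polarized relations up to the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E17, 03E35}
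\keywords{Partition calculus, unsplit reals, P-points, proper forcing}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garti and Shelah that $\pol{\theta}$ may hold for all $\theta\in[\aleph_1,2^{\aleph_0}]$ at once. The model is built directly, from a variant of Blass--Shelah forcing whose conditions consist of a finite set and a transitive relation. The consistency of $\mathfrak{u}<\mathfrak{s}$ is reproved along the way.\newline
Nous donnons une d\'emonstration courte du th\'eor\`eme de Garti et Shelah sur les relations polaris\'ees fortes jusqu'au continu. Le mod\`ele est construit directement, \`a l'aide d'une variante sans normes du forcing de Blass et Shelah.
\end{abstract}

\maketitle

\section{Introduction}

Write $\pol{\theta}$ if each coloring $c:\theta\times\omega\rightarrow 2$ is constant on some rectangle $A\times B$ with $A\in[\theta]^\theta$ and $B\in[\omega]^\omega$. This is the strong polarized relation, which goes back to Erd\H{o}s and Rado \cite{ER}. It fails at $\theta=\aleph_1$ under the continuum hypothesis. The main theorem of Garti and Shelah in \cite{GS} is a positive answer to the following:

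\begin{problem}
\label{whole}
The whole interval.\newline
Is there a model of ZFC in which $\pol{\theta}$ holds whenever $\aleph_1\leq\theta\leq 2^{\aleph_0}$?
\end{problem}

They show that the relation holds at $\aleph_1$ if the splitting number $\mathfrak{s}$ exceeds $\aleph_1$, and at $\aleph_2$ if the reaping number $\mathfrak{r}$ equals $\aleph_1$. Then they quote the model of Blass and Shelah \cite{BS}, where both assumptions hold and $2^{\aleph_0}=\aleph_2$. The two implications are pigeonhole arguments. The difficulty lies in the quoted model, namely in finding a proper forcing which adds an unsplit real and preserves P-points.

Let us recall how this has been done. Blass and Shelah use a creature forcing, with norms in the style of \cite{Sh84}. The simplest earlier proof known to us is due to Guzm\'an and Kalajdzievski \cite{GK}. They first add an ultrafilter by forcing with $F_\sigma$ filters, and then diagonalize it by a parametrized Miller forcing. Their analysis goes through trees and the theory of Canjar filters.

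The proof below needs no norms, no preparatory forcing and no Canjar filters. A condition is a finite set together with one transitive relation, which says how finite sets may be continued. The relation must be large with respect to some ultrafilter, but this ultrafilter is arbitrary and may change when the condition is extended. Everything follows from two elementary facts, an application of K\H{o}nig's lemma (Claim \ref{glue}) and a partition property (Claim \ref{part}). The latter lets us decide statements without changing the finite part of a condition, and then preserving a P-point takes a single choice of intervals. We quote only the general theorems on countable support iteration which both earlier proofs also require. They are stated in Theorem \ref{iter}.

Several ideas are borrowed. Our forcing is a variant of the one in \cite{BS}, where conditions also prescribe the continuations of finite sets, are tested against partitions of $\omega$, and satisfy a partition theorem. At each finite set, our largeness requirement is the positivity used at the splitting nodes in \cite{GK}. Claim \ref{part} adapts the familiar argument for partitions of a space without isolated points. The last step of Claim \ref{ppoint}, keeping the generic set away from a large union of intervals, comes from the proofs that Miller forcing and Matet forcing preserve P-points, see \cite{Mi} and \cite{Bl}. The final pigeonhole arguments are those of \cite{GS}. Our contribution is the form of the conditions and the short analysis which it permits.

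Our notation is as follows. A natural number is the set of its predecessors, and $A\subseteq^*B$ means that $A\setminus B$ is finite. Ultrafilters are non-principal ultrafilters on $\omega$. An ultrafilter $\cU$ is a P-point if for any countably many members of $\cU$ there is $Y\in\cU$ almost included in each of them. In forcing, $p\leq q$ means that $q$ extends $p$, and a set of conditions is open if it is closed under extensions.

\section{Large rules}

Let $\FF$ be the set of finite subsets of $\omega$. For $t,u\in\FF$ write $t\vartriangleleft u$ if $t$ is a proper initial segment of $u$.

\begin{definition}
\label{rules}
Rules.
\begin{enumerate}
\item[$(\aleph)$] A \emph{rule} is a transitive relation $R$ on $\FF$ which is included in $\vartriangleleft$. If $(t,u)\in R$ we call $u$ an \emph{$R$-successor} of $t$.
\item[$(\beth)$] For $S\subseteq\omega$ and $m\in\omega$ we define the rules
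\[
R\rest S=\{(t,u)\in R: u\setminus t\subseteq S\},\qquad R/m=R\rest(\omega\setminus m).
\]
\item[$(\gimel)$] $S$ is \emph{good} for $R$ if every $t\in\FF$ has an $(R\rest S)$-successor. $R$ is \emph{large} if some ultrafilter consists of sets which are good for $R$. Such an ultrafilter is a \emph{witness} for $R$.
\item[$(\daleth)$] An interval $[a,b)$ with $0<a<b<\omega$ is \emph{long} for $R$ if each coloring of $[a,b)$ with $a$ colors has a color class $S$ such that every $t\subseteq a$ has an $(R\rest S)$-successor.
\end{enumerate}
\end{definition}

The rule $\vartriangleleft$ is large, and a finite set is never good. If $\cV$ is a witness for $R$ and $S\in\cV$, then $\cV$ is also a witness for $R\rest S$. In particular, $R/m$ is large whenever $R$ is.

Our first claim produces a large rule from separate intervals.

\begin{claim}
\label{glue}
Gluing long intervals.
\begin{enumerate}
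\item[$(a)$] If $R$ is large and $a>0$, then $[a,b)$ is long for $R$ for all sufficiently large $b$.
\item[$(b)$] Suppose $R_0\supseteq R_1\supseteq\cdots$ are rules, $I_n=[a_n,b_n)$ is long for $R_n$, and $b_n\leq a_{n+1}$ for every $n$. Let $Q$ be the transitive closure of $\bigcup_n(R_n\rest I_n)$.\newline
\then\ $Q$ is a large rule, $Q\subseteq R_0$, and $Q/a_n\subseteq R_n$ for every $n$.
\end{enumerate}
\end{claim}

\pf
$(a)$ Call a coloring of $[a,b)$ with $a$ colors bad if it has no class as in Definition \ref{rules}$(\daleth)$. Initial segments of bad colorings are bad. So if $(a)$ fails, K\H{o}nig's lemma gives a coloring of $[a,\omega)$ with $a$ colors all of whose finite initial segments are bad. Some class $S$ of this coloring belongs to a witness for $R$. Choose an $(R\rest S)$-successor for each of the finitely many $t\subseteq a$. If all these successors are included in $b$, then the coloring of $[a,b)$ is not bad, a contradiction.

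$(b)$ A pair $(t,u)\in Q$ comes from a finite chain of steps, each of which lies in some $R_k$ and adds a nonempty subset of $I_k$. Hence $Q\subseteq R_0$. If $u\setminus t\subseteq\omega\setminus a_n$ then only indices $k\geq n$ occur, so $(t,u)\in R_n$.

For largeness, it suffices to show that $\omega$ is not covered by finitely many sets which are not good for $Q$. Indeed, the complements of all such sets then extend to an ultrafilter, and this is a witness. So assume that $\omega=\bigcup_{i<k}S_i$ and that $t_i$ has no $(Q\rest S_i)$-successor, for each $i<k$. Pick $n$ such that $k\leq a_n$ and every $t_i$ is included in $a_n$. Color $x\in I_n$ by the first $i$ with $x\in S_i$. Since $I_n$ is long, some $t_i$ has a successor in $R_n\rest(I_n\cap S_i)\subseteq Q\rest S_i$, a contradiction.
\qedref{glue}

The second claim is the partition property.

\begin{claim}
\label{part}
Homogeneous successors.\newline
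Suppose $R$ is a large rule, $s\in\FF$ and $W\subseteq\FF$.\newline
\then\ there is a large rule $P\subseteq R$ such that the $P$-successors of $s$ are all in $W$ or all outside $W$.
\end{claim}

\pf
Fix a witness $\cV$ for $R$. For $t\in\FF$ and $S\in\cV$ let $N(t,S)$ be the nonempty set of $(R\rest S)$-successors of $t$. Say that $A\subseteq\FF$ \emph{accumulates} at $t$ if $A$ meets $N(t,S)$ for every $S\in\cV$. Say that $A$ is \emph{crowded} if it accumulates at each of its members. Every $N(t,S)$ is crowded, since $u\in N(t,S)$ implies $N(u,S\cap S')\subseteq N(t,S)\cap N(u,S')$ for all $S'\in\cV$.

It is enough to find a crowded set $A$ which accumulates at $s$ and is included in $W$ or disjoint from $W$. For then
\[
P=\{(t,u)\in R: t\in A\cup\{s\}\Rightarrow u\in A\}
\]
is transitive, $\cV$ is a witness for $P$, and the $P$-successors of $s$ lie in $A$.

Let $C$ be the union of all crowded subsets of $W$, so $C$ is crowded. If $C$ accumulates at $s$, take $A=C$. Otherwise fix $S\in\cV$ with $N(s,S)\cap C=\emptyset$, and take $A=N(s,S)\setminus W$. Given $t\in A\cup\{s\}$ and $S'\in\cV$, the set $N(t,S\cap S')$ is a nonempty crowded subset of $N(s,S)$. It is disjoint from $C$, so it is not included in $W$, and therefore it meets $A$. Thus $A$ accumulates at $t$, as required.
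\qedref{part}

\section{The forcing notion}

\begin{definition}
\label{forcing}
Forcing with rules.\newline
A condition in $\QQ$ is a pair $(s,R)$, where $s\in\FF$ and $R$ is a large rule. We let $(s,R)\leq(t,P)$ iff $P\subseteq R$ and either $t=s$ or $(s,t)\in R$.
\end{definition}

The order is transitive because rules are, and $|\QQ|\leq 2^{\aleph_0}$. Notice that $(t,R/m)$ gets stronger as $m$ grows.

\begin{claim}
\label{unsplit}
The unsplit real.\newline
$\QQ$ adds an infinite set $B\subseteq\omega$ such that $B\subseteq^*S$ or $B\subseteq^*\omega\setminus S$ for every $S\subseteq\omega$ of the ground model.
\end{claim}

\pf
Let $B$ be the union of the first coordinates of the conditions in the generic filter. It is infinite, since the first coordinate of any condition can be lengthened. Given $(s,R)$ and $S$, let $S'$ be whichever of $S$ and $\omega\setminus S$ belongs to a fixed witness for $R$. Then $(s,R\rest S')$ extends $(s,R)$ and forces $B\setminus s\subseteq S'$.
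\qedref{unsplit}

One application of gluing gives both properness and control over names.

\begin{claim}
\label{proper}
Properness and decision.\newline
Suppose $\chi$ is a sufficiently large regular cardinal, $M\prec H(\chi)$ is countable, $\QQ\in M$ and $(s,R)\in\QQ\cap M$.\newline
\then\ there is a large rule $Q\subseteq R$ such that:
\begin{enumerate}
\item[$(a)$] $(s,Q)$ is $(M,\QQ)$-generic.
\item[$(b)$] If $\dot X\in M$ is a name for a subset of $\omega$, $t\in\FF$ and $y\in\omega$, then $(t,Q/m)$ decides the statement $y\in\dot X$ for some $m$.
\end{enumerate}
In particular, $\QQ$ is proper.
\end{claim}

\pf
Let $\langle(t_n,D_n):n\in\omega\rangle$ list all pairs $(t,D)$ such that $t\in\FF$ and $D\in M$ is an open subset of $\QQ$. We choose large rules $R_n\in M$, starting with $R_0=R$. If $(t_n,R')\in D_n$ for some $R'\subseteq R_n$, use elementarity to choose such an $R'$ in $M$, and let $R_{n+1}=R'$. Otherwise let $R_{n+1}=R_n$. By Claim \ref{glue} there are a large rule $Q\subseteq R$ and numbers $a_n$ with $Q/a_n\subseteq R_n$ for every $n$. The following holds:
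\begin{enumerate}
\item[$(*)$] If $D\in M$ is open, $(t,P)\in D$ and $P\subseteq Q$, then there are $(t,R')\in D\cap M$ and $m$ with $Q/m\subseteq R'$. In particular, $(t,Q/m)\in D$.
\end{enumerate}
Indeed, let $(t,D)=(t_n,D_n)$. We have $(t,P/a_n)\in D$ and $P/a_n\subseteq R_n$, so the first case occurred at stage $n$. Take $R'=R_{n+1}$ and $m=a_{n+1}$.

For $(a)$, let $D\in M$ be dense and open. Any extension of $(s,Q)$ has a further extension $(t,P)\in D$. With $R'$ and $m$ as in $(*)$, the condition $(t,P/m)$ extends both $(t,P)$ and $(t,R')\in D\cap M$. So $D\cap M$ is predense above $(s,Q)$.

For $(b)$, let $W$ be the set of $u\in\FF$ such that $(u,Q/m)\Vdash y\in\dot X$ for some $m$. By Claim \ref{part}, choose a large $P\subseteq Q$ such that the $P$-successors of $t$ are all in $W$ or all outside $W$. The conditions $(u,P')$ with $(t,u)\in P$ and $P'\subseteq P$ are dense above $(t,P)$. In the first case each of them has an extension $(u,P'/m)$ which forces $y\in\dot X$. In the second case none of them forces $y\in\dot X$, by $(*)$. Either way, $(t,P)$ decides $y\in\dot X$. Now apply $(*)$ to the open set of conditions which decide this statement.
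\qedref{proper}

We come to the preservation of P-points.

\begin{claim}
\label{ppoint}
Preserving P-points.\newline
Suppose $\cU$ is a P-point.\newline
\then\ $\QQ$ forces that $\cU$ generates a P-point.
\end{claim}

\pf
Let $(s,R)$ be a condition and $\dot X$ a name for a subset of $\omega$. We shall find $Z\in\cU$ and an extension of $(s,R)$ which forces $Z\subseteq\dot X$ or forces $Z\cap\dot X=\emptyset$. This shows that $\cU$ generates an ultrafilter. That ultrafilter is a P-point, since by properness each countable subset of $\cU$ in the extension is covered by a countable subset of $\cU$ from the ground model.

Take $Q\subseteq R$ from Claim \ref{proper}, with $\dot X\in M$. For $t\in\FF$ set
\[
X_t=\{y\in\omega:(t,Q/m)\Vdash y\in\dot X\text{ for some }m\},
\]
and let $W=\{t\in\FF:X_t\in\cU\}$. Apply Claim \ref{part} to $Q$, $s$ and $W$, obtaining $P\subseteq Q$. By Claim \ref{proper}$(b)$, replacing $\dot X$ by its complement replaces every $X_t$ by its complement, and hence $W$ by $\FF\setminus W$. So we may assume that all $P$-successors of $s$ are in $W$. Fix one of them, $s'$. Then $s'$ and all its $P$-successors are in $W$.

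As $\cU$ is a P-point, there is $Y\in\cU$ with $Y\subseteq^*X_t$ for all $t\in W$. Choose $0<m_0<m_1<\cdots$ such that $s'\subseteq m_0$ and, for every $n$:
\begin{enumerate}
\item[(i)] $I_n=[m_n,m_{n+1})$ is long for $P$.
\item[(ii)] $Y\setminus m_{n+1}\subseteq X_t$ whenever $t\in W$ and $t\subseteq m_n$.
\item[(iii)] $(t,Q/m_{n+1})\Vdash X_t\cap m_n\subseteq\dot X$ whenever $t\subseteq m_n$.
\end{enumerate}
Given $m_n$, these are finitely many demands, each met by all sufficiently large $m_{n+1}$. One of the four sets $\bigcup_jI_{4j+r}$, for $2\leq r\leq 5$, belongs to $\cU$. After deleting the first $r-2$ terms of the sequence we may assume that $r=2$. Let
\[
Z=Y\cap\bigcup_jI_{4j+2}\in\cU,
\]
and let $P^*$ be the transitive closure of $\bigcup_j(P\rest I_{4j})$. By (i) and Claim \ref{glue}$(b)$, $P^*$ is a large rule included in $P$. So $(s',P^*)$ extends $(s,R)$. We show that it forces $Z\subseteq\dot X$.

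Suppose $y\in Z\cap I_{4j+2}$ and $(u,P')\geq(s',P^*)$. Put $t=u\cap y$ and $k=m_{4j+4}$. The set $u$ is reached from $s'$ by finitely many steps of $P$ (possibly none), each adding a subset of a single interval $I_{4i}$. The steps with $i\leq j$ lead from $s'$ to $t$, and the others lead from $t$ to $u$. Consequently $t\in W$ and $t\subseteq m_{4j+1}$, and either $t=u$ or $(t,u)\in P/k$.

By (ii) with $n=4j+1$ we have $y\in X_t$. By (iii) with $n=4j+3$ it follows that $(t,Q/k)\Vdash y\in\dot X$. But $(u,P'/k)$ extends both $(t,Q/k)$ and $(u,P')$. Hence the conditions which force $y\in\dot X$ are dense above $(s',P^*)$.
\qedref{ppoint}

\section{Polarized relations}

We use the following standard facts about iterations. For $(a)$ see \cite[Chapter III]{Sh98} or \cite[Section 2]{Ab}. Part $(b)$ is \cite[Theorem 4.1]{BS}, see also \cite[Section 6.2]{BJ}.

\begin{theorem}
\label{iter}
Countable support iterations.\newline
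Assume that the continuum hypothesis holds in $V$. Let $\langle\PP_\alpha,\dot{\QQ}_\beta:\alpha\leq\omega_2,\beta<\omega_2\rangle$ be a countable support iteration, each iterand being forced to be proper and of size at most $2^{\aleph_0}$. Denote the extension by $\PP_\alpha$ by $V_\alpha$.
\begin{enumerate}
\item[$(a)$] $\PP_{\omega_2}$ is proper and $\aleph_2$-cc, so it preserves cardinals. The continuum hypothesis holds in $V_\alpha$ for $\alpha<\omega_2$, and every real of $V_{\omega_2}$ belongs to one of these models.
\item[$(b)$] Suppose $\cU\in V$ is a P-point and $\delta\leq\omega_2$ is a limit ordinal. If $\PP_\alpha$ forces that $\cU$ generates a P-point for every $\alpha<\delta$, then so does $\PP_\delta$.
\end{enumerate}
\end{theorem}

We can now answer Problem \ref{whole}.

\begin{theorem}
\label{main}
The main theorem.\newline
If ZFC is consistent, then there is a model of ZFC in which $2^{\aleph_0}=\aleph_2$ and $\pol{\theta}$ holds for all $\theta\in[\aleph_1,2^{\aleph_0}]$.
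\end{theorem}

\pf
Start with a model $V$ of the continuum hypothesis and a P-point $\cU\in V$, so $|\cU|=\aleph_1$. Iterate $\QQ$, as defined in the successive extensions, for $\omega_2$ stages with countable support. Theorem \ref{iter} applies by Claim \ref{proper}. Let $B_\alpha\in V_{\alpha+1}$ be the set which Claim \ref{unsplit} provides over $V_\alpha$.

Work in $V_{\omega_2}$. By Theorem \ref{iter}$(a)$ there are at most $\aleph_2$ reals, and any $\aleph_1$ of them belong to a single $V_\alpha$ with $\alpha<\omega_2$. Also $B_\alpha\notin V_\alpha$, since every infinite set of $V_\alpha$ is split by a set of $V_\alpha$. Hence $2^{\aleph_0}=\aleph_2$. Moreover, $\cU$ generates an ultrafilter. This follows by induction along the iteration, using Claim \ref{ppoint} at successor stages and Theorem \ref{iter}$(b)$ at limits.

Let $\theta\in\{\aleph_1,\aleph_2\}$ and $c:\theta\times\omega\rightarrow 2$. For $\xi<\theta$ define the row $c_\xi:\omega\rightarrow 2$ by $c_\xi(n)=c(\xi,n)$. There is a family $\mathcal{B}\subseteq[\omega]^\omega$ of size less than $\theta$ such that every row is constant on some member of $\mathcal{B}$. If $\theta=\aleph_2$, take $\mathcal{B}=\cU$. If $\theta=\aleph_1$, choose $\alpha<\omega_2$ such that each row belongs to $V_\alpha$, and take $\mathcal{B}=\{B_\alpha\setminus m:m\in\omega\}$.

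Since $\theta$ is regular, there are $A\in[\theta]^\theta$, $B\in\mathcal{B}$ and $i<2$ such that $c_\xi$ has the constant value $i$ on $B$ for every $\xi\in A$. Thus $c$ is constant on $A\times B$.
\qedref{main}

In this model $\cU$ is an ultrafilter base of size $\aleph_1$, and any $\aleph_1$ sets fail to split some $B_\alpha$. So we also recover the following results of \cite{BS} and \cite{GS}.

\begin{corollary}
\label{inv}
Cardinal invariants.\newline
It is consistent that $\mathfrak{u}=\aleph_1<\mathfrak{s}=\aleph_2$ and that $\pol{\mathfrak{x}}$ holds for every cardinal invariant $\mathfrak{x}$ whose value lies in $[\aleph_1,2^{\aleph_0}]$.
\end{corollary}
\qedref{inv}

Like the earlier constructions, ours gives $2^{\aleph_0}=\aleph_2$. It leaves untouched a question raised in \cite{GS16}:

\begin{question}
\label{larger}
A larger continuum.\newline
Can $\pol{\theta}$ hold throughout $[\aleph_1,2^{\aleph_0}]$ when $2^{\aleph_0}\geq\aleph_3$?
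\end{question}

\end{document}
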